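\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\length}{\operatorname{length}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}

\title{A degree count for Serre's intersection formula on graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

At a singular point, the alternating sum of lengths of $\Tor$ modules in Serre's intersection formula may have infinitely many nonzero terms. Fulton asked whether this sum can be regularized so as to give the rational multiplicities that geometry provides, such as Mumford's on a normal surface \cite[Example 20.4.4]{fulton}. Erman \cite{erman} showed that for graded rings the answer is yes: one replaces lengths by Hilbert series, as in Avramov and Buchweitz \cite{ab}, and evaluates the resulting rational function at $t=1$.

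This note gives an elementary proof of Erman's result (Theorem~\ref{thm:main}). The $\QQ$-Cartier case comes down to additivity of the multiplicity of a graded module. The surface case comes down to the fact that nonnegative numbers with sum $b$ are each at most $b$. Earlier sources for the ingredients are listed in Remark~\ref{rmk}.

\bigskip

The whole argument can be seen on the cone $X\subseteq\mathbb A^3_{\CC}$ over a smooth plane cubic. Let $L,L'$ be any two distinct lines of the cone; in general neither is $\QQ$-Cartier. A comparison of Hilbert series shows that the ideal of $mL$ is generated by three forms whose degrees add up to $m+3$. A form of degree $a$ cuts out $3a$ lines, so each of these degrees is at least $\frac m3$. Hence each is at most $\frac m3+3$. One of the three forms does not vanish on $L'$, and intersecting its divisor with $L'$ gives
\[
m\,(L\cdot L')_P\le \tfrac m3+3
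\]
at the vertex $P$. Thus $(L\cdot L')_P\le\frac13$ for every line $L\neq L'$. Now a general plane through $L$ cuts $X$ in three lines, whose multiplicities with $L'$ add up to $1$. So all three are equal to $\frac13$.

\bigskip

For the general statement, let $k$ be any field and let $R=\bigoplus_{i\ge0}R_i$ be a finitely generated $k$-algebra with $R_0=k$. Its generators may have any positive degrees. Modules are finitely generated and graded, and $\HS_M(t)=\sum_i(\dim_kM_i)t^i$. The series
\[
\chi(M,N)(t):=\sum_{i\ge0}(-1)^i\HS_{\Tor_i^R(M,N)}(t)
\]
is the expansion of a rational function (see \S\ref{sec:background}), and $\chi(M,N)(1)$ means the value of that function.

\begin{thm}[Erman]\label{thm:main}
Suppose that $R$ is a normal domain, and let $P$ be the origin of $X=\Spec R$. Let $C$ be an integral curve and $D$ an effective Weil divisor on $X$, with homogeneous ideals $I_C$ and $I_D$, meeting properly at $P$. If $D$ is $\QQ$-Cartier, or if $\dim X=2$, then
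\[
(D\cdot C)_P=\chi(R/I_D,R/I_C)(1)\in\QQ_{>0}.
\]
\end{thm}

\noindent When $mD$ has a local equation $f$ at $P$, the left side is by definition $\frac1m\length(\cO_{C,P}/\langle f\rangle)$. On a surface it is Mumford's intersection number, which is recalled in \S\ref{sec:background}.

The proof in \cite{erman} passes to $\Proj R$. It uses asymptotic Riemann--Roch in the $\QQ$-Cartier case. In the surface case it uses Riemann--Roch for curves and a computation on the blowup of $P$, written out for two lines on a cone that this blowup resolves. The proof below stays in the ring $R$. It needs no sheaf cohomology, no Riemann--Roch theorem and no description of a resolution, and it treats all fields, all gradings and all effective $D$ at once.

\bigskip

Standard facts on Hilbert series and on Mumford's pairing are collected, with their proofs, in \S\ref{sec:background}. The theorem is proved in \S\ref{sec:proof}, and \S\ref{sec:examples} gives a weighted example and comments on related work.

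\section{Background}\label{sec:background}

If a homogeneous element $f$ is a nonzerodivisor on $M$, then
\begin{equation}\label{eqn:nzd}
\HS_{M/fM}(t)=(1-t^{\deg f})\HS_M(t).
\end{equation}

\begin{lemma}\label{lem:mult}
Let $M\ne0$ have dimension $d$. Then $\HS_M(t)$ is a rational function, and $e(M):=\lim_{t\to1}(1-t)^d\HS_M(t)$ is a positive rational number. Moreover
\[
e(M)=\sum_{\pp}\length(M_\pp)\,e(R/\pp),
\]
where $\pp$ runs over the homogeneous primes with $\dim R/\pp=d$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. If $M=R/\pp$, choose a homogeneous $f\notin\pp$ of positive degree. Then $M/fM$ has dimension $d-1$, and \eqref{eqn:nzd} gives the claim, with $e(M)=e(M/fM)/\deg f$. A general $M$ has a finite filtration whose quotients are shifts of modules $R/\pp$. A prime with $\dim R/\pp=d$ occurs $\length(M_\pp)$ times, and the other quotients contribute $0$ to the limit.
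\end{proof}

\begin{lemma}\label{lem:chi}
We have $\chi(M,N)(t)=\HS_M(t)\HS_N(t)/\HS_R(t)$.
\end{lemma}

\begin{proof}
Let $F$ be the minimal graded free resolution of $M$, with $F_i=\bigoplus_jR(-j)^{\beta_{ij}}$. The least degree occurring in $F_i$ increases strictly with $i$. So $B=\sum_{i,j}(-1)^i\beta_{ij}t^j$ is a Laurent series, and $F$ and $F\otimes N$ are finite complexes in each degree. Their Euler characteristics give $\HS_M=B\cdot\HS_R$ and $\chi(M,N)=B\cdot\HS_N$.
\end{proof}

From now on $R$ is a normal domain, and \emph{divisor} means a finite sum $D=\sum n_\pp V(\pp)$ over homogeneous primes of height one, with integers $n_\pp\ge0$. Its ideal is the homogeneous ideal $I_D=\bigcap\pp^{(n_\pp)}$, whose nonzero elements are the rational functions $f$ with $\dv f\ge D$. Set
\[
\deg D:=\sum n_\pp\,\frac{e(R/\pp)}{e(R)}.
\]
This is additive in $D$, and it is positive for $D\neq0$. Since $\length (R/I_D)_\pp=n_\pp$ and $\dim R/\pp=\dim R-1$, Lemma~\ref{lem:mult} shows that near $t=1$
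\begin{equation}\label{eqn:deg}
\frac{\HS_{R/I_D}(t)}{\HS_R(t)}=(\deg D)(1-t)+O\big((1-t)^2\big).
\end{equation}
If $D=\dv f$ for a nonzero homogeneous $f\in R$, the left side is $1-t^{\deg f}$. Hence
\begin{equation}\label{eqn:degdiv}
\deg(\dv f)=\deg f.
\end{equation}

Finally, suppose that $X$ is a surface. We use only three standard properties of Mumford's number $(D\cdot C)_P$, for effective $D$ not containing $C$; see \cite[II(b)]{mumford} and \cite[Example 7.1.16]{fulton}.
\begin{enumerate}
\item[(a)] It is additive in $D$.
\item[(b)] It is nonnegative.
\item[(c)] It equals $\length(\cO_{C,P}/\langle f\rangle)$ when $D=\dv f$.
\end{enumerate}
These have nothing to do with the grading, and they follow directly from the definition. Namely, on a resolution $\pi$ of the singularity at $P$, the exceptional curves have a negative definite intersection matrix. So there is a unique $\QQ$-divisor $\pi^*D$ that pushes forward to $D$ and is orthogonal to these curves. One sets $(D\cdot C)_P=\pi^*D\cdot\pi^*C=\pi^*D\cdot\widetilde C$, where $\widetilde C$ is the strict transform and points over $P$ are counted with their degrees over $k$. Uniqueness gives (a). It also gives $\pi^*\dv f=\dv(f\circ\pi)$, and then the projection formula gives (c). For (b), the negative part $E$ of $\pi^*D$ is exceptional, so $0=\pi^*D\cdot E\ge-E^2$. Thus $E=0$ and $\pi^*D$ is effective.

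\section{Proof of Main Result}\label{sec:proof}

The surface case rests on the following bound.

\begin{lemma}\label{lem:gens}
If $\dim R=2$, there is a constant $b$ such that, for every divisor $D$, the ideal $I_D$ is generated by homogeneous elements of degree at most $\deg D+b$.
\end{lemma}

\begin{proof}
Fix a homogeneous system of parameters $x,y$ of $R$, and put $I=I_D$. Then $x,y$ is a regular sequence on $I$. Indeed, suppose that $yu=xv$ with $u,v\in I$ nonzero. No prime of height one contains both $x$ and $y$, so $w=u/x=v/y$ satisfies $\dv w\ge D$, and $u=xw\in xI$. The case $D=0$ shows that $x,y$ is regular on $R$ as well. Write
\[
\HS_{I/\langle x,y\rangle I}(t)=t^{a_1}+\dots+t^{a_s},\qquad
\HS_{R/\langle x,y\rangle}(t)=t^{b_1}+\dots+t^{b_r},
\]
and let $b=b_1+\dots+b_r$, which does not depend on $D$. By \eqref{eqn:nzd} and \eqref{eqn:deg},
\[
\frac{t^{a_1}+\dots+t^{a_s}}{t^{b_1}+\dots+t^{b_r}}
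=\frac{\HS_I(t)}{\HS_R(t)}
=1+(\deg D)(t-1)+O\big((t-1)^2\big).
\]
Comparing values at $t=1$ gives $s=r$. Comparing derivatives then gives
\[
\sum_{i=1}^r(a_i-\deg D)=b.
\]
By the graded Nakayama lemma, $I$ is generated by nonzero homogeneous elements $g_1,\dots,g_r$ of degrees $a_1,\dots,a_r$. As $\dv g_i\ge D$, equation \eqref{eqn:degdiv} gives $a_i\ge\deg D$. So every term of the sum is nonnegative, and therefore every term is at most $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis of proper intersection at $P$ says that $D\ne0$ and that $D$ does not contain $C$. Put $c=e(R/I_C)$. By Lemma~\ref{lem:chi} and \eqref{eqn:deg},
\[
\chi(R/I_D,R/I_C)(1)=c\deg D\in\QQ_{>0},
\]
so we must show that $(D\cdot C)_P=c\deg D$. For any homogeneous $f\in R\setminus I_C$, letting $t\to1$ in \eqref{eqn:nzd} with $M=R/I_C$ gives
\begin{equation}\label{eqn:principal}
(\dv f\cdot C)_P=\dim_kR/(I_C+\langle f\rangle)=c\deg f.
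\end{equation}

\smallskip
{\bf $\QQ$-Cartier case:}
Choose $m\geq 1$ with $mD$ Cartier. The homogeneous ideal $I_{mD}$ is principal at $P$, so by the graded Nakayama lemma it is generated by one homogeneous element $f$, and $f\notin I_C$. By \eqref{eqn:principal} and \eqref{eqn:degdiv}, we get $m(D\cdot C)_P=c\deg f=mc\deg D$.

\smallskip
{\bf Normal surface case:}
For each $m\ge1$ we have $I_{mD}\not\subseteq I_C$. So Lemma~\ref{lem:gens} provides a homogeneous $f_m\in I_{mD}\setminus I_C$ of degree at most $m\deg D+b$. The divisor $\dv f_m-mD$ is effective and does not contain $C$, so (a), (b) and \eqref{eqn:principal} give
\[
m(D\cdot C)_P\le(\dv f_m\cdot C)_P\le c\,(m\deg D+b).
\]
Divide by $m$ and let $m\to\infty$. This proves the first of the inequalities
\[
(D\cdot C)_P\le c\deg D,\qquad (D'\cdot C)_P\le c\deg D',
\]
where $D'=\dv f_1-D$. The same argument proves the second, because $D'$ is also a divisor not containing $C$. Since $D+D'=\dv f_1$, the sum of the two inequalities is an equality, by \eqref{eqn:principal} and \eqref{eqn:degdiv}. Hence both are equalities.
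\end{proof}

\section{Examples and remarks}\label{sec:examples}

\begin{example}[A weighted grading]
Let $R=\CC[x,y,z]/\langle z^2-y^6-x^9\rangle$, where $x,y,z$ have degrees $2,3,9$. Take $I_D=\langle x,z-y^3\rangle$ and $I_C=\langle x,z+y^3\rangle$. Both quotients are isomorphic to $\CC[y]$, so
\[
\HS_R(t)=\frac{1+t^9}{(1-t^2)(1-t^3)},\qquad
\chi(R/I_D,R/I_C)(t)=\frac{1-t^2}{(1-t^3)(1+t^9)}.
\]
Here $\deg D=1$ and $c=\frac13$. In Lemma~\ref{lem:gens} we have $(b_1,b_2)=(0,9)$ and $(a_1,a_2)=(2,9)$, and the degree count reads $(2-1)+(9-1)=9$. The theorem gives $(D\cdot C)_P=\frac13$. As a check, $9D$ is the divisor of $z-y^3$, which restricts to $-2y^3$ on $C$.
\end{example}

\begin{remark}\label{rmk}
The first two comments concern the scope of the proof, and the others its sources.
\begin{enumerate}
\item The argument shows that, for homogeneous divisors and curves on a normal graded surface, properties (a)--(c) characterize Mumford's number. A resolution is needed only to define that number.

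\item By Lemma~\ref{lem:mult}, equation \eqref{eqn:deg} still holds if $I_D$ is replaced by any nonzero homogeneous ideal with the same localizations in height one. So the theorem is unaffected by embedded components.

\item Lemmas~\ref{lem:mult} and~\ref{lem:chi} are well known; compare \cite[\S4.4]{bh} and \cite[Lemma 7]{ab}. The resulting formula $\chi(R/I_D,R/I_C)(1)=e(R/I_D)e(R/I_C)/e(R)$ is also the starting point of \cite{erman}. The relation between the second Laurent coefficient of a Hilbert series and lengths at primes of height one, of which \eqref{eqn:deg} is the simplest case, is used in \cite{bcb} and \cite{abs}.

\item The count in Lemma~\ref{lem:gens} is a graded form of a classical device. The $a_i$ play the role of the exponents of a normal basis in Dedekind and Weber's theory of algebraic functions \cite{dw}; see \cite{hess} for a modern account. Removing a bounded error by passing to large multiples is also standard, as in Tate's construction of canonical heights. What appears to be new is the use of these two devices, together with the residual divisor $D'$, to determine $(D\cdot C)_P$.
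\end{enumerate}
\end{remark}

\end{document}
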